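\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\HC}{\mathrm{HC}_{\mathrm{diff}}}
\newcommand{\Cca}{\mathrm{C}_{\mathrm{ca}}}
\newcommand{\dca}{\delta_{\mathrm{ca}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Pol}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\Op}{Op}
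\DeclareMathOperator{\VE}{VE}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Diff}{DiffOp}
\DeclareMathOperator{\dv}{div}

\title{Riccati Connections and Equivariant Homotopies\\ for Differential Hochschild Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dippell, Esposito, Schnitzer and Waldmann showed that a torsion-free connection turns the Hochschild--Kostant--Rosenberg map into a deformation retract. We obtain such a retract from a weaker datum, which we call a Riccati connection and which includes projective and conformal structures. This hypothesis is optimal among retracts obeying a natural bound on the number of derivatives: an action admits an equivariant retract of this kind if and only if it preserves a Riccati connection. In dimension $n$, the symmetry algebra of such a retract has dimension at most $n(n+2)$, and this is sharp. We also show that the invariant HKR theorem fails for general Lie group actions, and that the bound on derivatives cannot be removed from our criterion.
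\end{abstract}

\tableofcontents

\section{Introduction}

The Hochschild--Kostant--Rosenberg (HKR) theorem \cite{HKR} is the starting point for deforming algebras of functions. For a smooth manifold $M$ it says that the inclusion
\[
\hkr\colon \X^\bullet(M)\longrightarrow \HC^\bullet(M)
\]
of multivector fields into multidifferential operators is a quasi-isomorphism \cite{Vey}. Applications often need more, namely a rule for choosing primitives which respects the symmetries of the problem. Local homotopies go back to De Wilde and Lecomte \cite{DL}. Dippell, Esposito, Schnitzer and Waldmann \cite{DESW} assign to each torsion-free connection global maps $p\colon\HC^\bullet(M)\to\X^\bullet(M)$ and $h\colon\HC^\bullet(M)\to\HC^{\bullet-1}(M)$ with
\begin{equation}\label{eq:retract}
p\delta=0,\qquad p\circ\hkr=\id,\qquad \delta h+h\delta=\id-\hkr\circ\, p .
\end{equation}
We call such a pair an \emph{HKR retract}. They deduce the invariant HKR theorem for all actions preserving a connection. The same hypothesis appears in low degrees in \cite{Lich} and in the equivariant formality theorem \cite{Dol}. It covers the proper actions treated in \cite{Mia}. It excludes, however, the projective group of $\mathbb{RP}^n$ and the M\"obius group of the sphere.

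Equivariant quantization suggests that less should suffice. Symbol maps for differential operators which are equivariant under projective, conformal and other $|1|$-graded simple Lie algebras were found in \cite{LO,DLO,BM}. Curved versions were given in \cite{Bor,Han,MR,CSi}, and bidifferential operators on flat projective space were treated in \cite{Bon}. These works start from a prescribed geometry. To our knowledge, neither a Hochschild homotopy for such geometries nor a general necessary and sufficient condition has been given.

\medskip
\emph{Our goal is to identify the geometric structure which an equivariant HKR retract really requires.}
\medskip

A \emph{Riccati connection} is a first order operator $\sP$ from torsion-free connections to tensor fields which, in terms of Christoffel symbols, reads
\[
\sP(\nabla)=\partial\Gamma+(\text{a polynomial of degree at most two in }\Gamma).
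\]
Connections, projective structures and, in dimension at least three, conformal structures all give examples. A map between spaces of cochains is \emph{tame} if it differentiates coefficients at most $r$ times whenever it lowers the total order by $r$. The retract of \cite{DESW} is tame, as it does not differentiate coefficients at all. We prove the following.
\begin{itemize}
\item Every Riccati connection naturally determines a tame HKR retract (Theorem~\ref{thm:HKR}).
\item A group or Lie algebra action admits an equivariant tame HKR retract \emph{if and only if} it preserves a Riccati connection. The same criterion decides the existence of an equivariant tame quantization (Theorem~\ref{thm:criterion}). No transitivity, properness or regularity is assumed.
\item On a connected $n$-manifold, the infinitesimal symmetries of a tame HKR retract form a Lie algebra of dimension at most $n(n+2)$. This value is attained, whereas a connection allows only $n(n+1)$. For actions preserving a volume density, the hypothesis of \cite{DESW} is necessary for an equivariant tame retract (Corollary~\ref{cor:bound}).
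\item The invariant HKR theorem fails for a one-parameter group acting on $\mathbb R^2$ (Theorem~\ref{thm:fail}).
\item The criterion becomes false if tameness is dropped (Theorem~\ref{thm:flag}). We do not classify the actions which admit only non-tame retracts.
\end{itemize}

The construction has two steps.
\begin{enumerate}
\item A Riccati connection allows us to run the symbol calculus of \cite{DESW} for all connections at once. The resulting symbol is a polynomial function on the affine bundle of connections. For parabolic geometries, a related use of the bundle of Weyl structures is made in \cite{CM}.
\item We remove the dependence on the connection by a differential operator modelled on the Casimir method of \cite{DLO,BM} and its curved form \cite{CSo,CSi}. The new difficulty is that the algebraic type of a Riccati connection is arbitrary and varies from point to point. Invariant theory reduces the question to closed $\mathrm{GL}_n$-orbits, where a semisimple Lie algebra and its Casimir operator appear automatically.
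\end{enumerate}
The resulting formulas are universal. They involve the Nullstellensatz, and we do not give them in closed form.

Part~\ref{part:algebra} contains the algebra: invariant theory in Section~\ref{sec:cov} and graded Lie algebras in Section~\ref{sec:graded}. In Part~\ref{part:geometry}, Section~\ref{sec:symbol} develops the symbol calculus, Section~\ref{sec:HKR} proves the HKR theorem and its converse, and Section~\ref{sec:counter} gives the counterexamples.

\part{Covariants and Graded Lie Algebras}\label{part:algebra}

In this part $V=\mathbb C^n$ and $K=\mathrm{GL}(V)$. We put $U=S^2V^*\otimes V$ and write $A_u=A(u,\cdot\,)\in\mathfrak{gl}(V)$ for $A\in U$ and $u\in V$. The trace $\tr\colon U\to V^*$ sends $A$ to $u\mapsto\tr A_u$. A dot denotes the action of $\mathfrak{gl}(V)$ on tensors.

\section{Covariants and Closed Orbits}\label{sec:cov}

Let $Q$ be a $K$-stable affine subspace of a finite-dimensional rational representation, and let $F,F'$ be further such representations. A \emph{covariant} is a $K$-equivariant polynomial map $Q\to F$. We need some standard invariant theory, see \cite{PV}.

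\begin{lemma}\label{lem:cov}\
\begin{enumerate}
\item Every non-empty Zariski closed invariant subset of $Q$ contains a closed orbit. If $Kq$ is closed, the stabilizer $K_q$ is reductive.
\item If $Kq$ is closed, every $K_q$-fixed vector of $F$ is the value at $q$ of a covariant.
\item Suppose that a family of invariant polynomials has no common zero with closed orbit. Then $\sum_\alpha f_\alpha g_\alpha=1$ for finitely many members $g_\alpha$ and suitable invariant polynomials $f_\alpha$.
\item Let $\ell\colon Q\to\Hom(F,F')$ be a covariant such that $\ell(q)$ is injective whenever $Kq$ is closed. Then there is a covariant $\psi$ with $\psi(q)\ell(q)=\id$ for all $q$. If the data are defined over $\mathbb R$, then $\psi$ can be chosen real.
\end{enumerate}
\end{lemma}
\begin{proof}
An orbit of minimal dimension in a closed invariant set is closed. The second claim in (i) is Matsushima's theorem. In (ii), the vector defines an equivariant morphism on the closed subvariety $Kq\cong K/K_q$. Extend it polynomially to $Q$ and average over $\mathrm U(n)$. In (iii), the common zero set is empty by (i), so we apply the Nullstellensatz and average. In (iv), the maximal minors of $\ell$ have no common zero by (i). Cramer's rule and the Nullstellensatz give a polynomial left inverse. Average it and, in the real case, take the real part.
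\end{proof}

\section{Graded Lie Algebras of Vector Fields}\label{sec:graded}

We give the polynomial vector fields in $S^{j+1}V^*\otimes V$ the degree $j$ and identify $A\in U$ with the field $x\mapsto\frac12A(x,x)$. In Sections~\ref{sec:casimir} and~\ref{sec:quadratic} we use the negative of the usual bracket. Thus $[B,u]=Bu$, $[B,A]=B\cdot A$ and $[A,u]=A_u$ for $B\in\mathfrak{gl}(V)$.

\subsection{The Casimir Operator}\label{sec:casimir}

The last part of the following statement is a non-resonance result of the kind used in \cite{BM,CSi}.

\begin{proposition}[Non-resonance]\label{prop:casimir}
Let $H\subseteq K$ be a reductive subgroup containing the scalars. Let $\g=\bigoplus_{j\ge-1}\g_j$ be a finite-dimensional $H$-stable graded Lie algebra of polynomial vector fields with $\g_{-1}=V$ and $\g_0=\operatorname{Lie}(H)$.
\begin{enumerate}
\item We have $\g_j=0$ for $j\ge2$.
\item The trace is injective on $\g_1$.
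\item There is an $H$-fixed tensor $J=\sum_iu_i\otimes Z^i\in V\otimes\g_1$ such that, for all $d\ge1$ and $N\ge0$, the operator
\[
(\Box F)(A)=\sum_i\Big(-\tfrac12\,\mathrm d^2F_A(A_{u_i}\cdot A,Z^i)+A_{u_i}\cdot \mathrm dF_A(Z^i)+(\tr A_{u_i})\,\mathrm dF_A(Z^i)\Big)
\]
is injective on homogeneous polynomial maps $F\colon\g_1\to V^{\otimes N}$ of degree $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathfrak n=[\g,\operatorname{rad}\g]$. This $H$-stable graded ideal consists of ad-nilpotent elements, and $\g/\mathfrak n$ is reductive. Its part $\mathfrak n_0$ is an ideal of $\g_0$ acting nilpotently on the faithful completely reducible module $V$, so $\mathfrak n_0=0$. A field of non-negative degree commuting with $V$ vanishes. Hence $\mathfrak n\subseteq V$ by induction.

Choose an $H$-stable decomposition $V=\mathfrak n\oplus V'$. The subalgebra $V'\oplus\bigoplus_{j\ge0}\g_j\cong\g/\mathfrak n$ is reductive. Its parts of non-zero degree lie in its derived algebra, whose Killing form pairs the degrees $j$ and $-j$. This proves (i). If $\g_1=0$, the other claims hold with $J=0$. Otherwise
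\[
\mathfrak s=V'\oplus\mathfrak s_0\oplus\g_1,\qquad \mathfrak s_0=[\g_1,V'],
\]
is an ideal of that derived algebra, hence semisimple. Since $[\g_1,\mathfrak n]\subseteq\mathfrak n_0=0$, the algebra $\mathfrak s_0$ acts trivially on $\mathfrak n$.

Let $\kappa$ be the Killing form of $\mathfrak s$. Let $e\in\mathfrak s_0$ be the grading element, acting by $1$ on $V'$ and by $-1$ on $\g_1$. Then $\kappa(e,B)=2\tr B$ for $B\in\mathfrak s_0$, and therefore
\begin{equation}\label{eq:trace}
\tr A_u=\tfrac12\kappa(e,[A,u])=-\tfrac12\kappa(A,u)\qquad(A\in\g_1,\ u\in V').
\end{equation}
This proves (ii).

For (iii), let $u_i$ and $Z^i$ be $\kappa$-dual bases of $V'$ and $\g_1$, and let $B_a$ and $B^a$ be dual bases of $\mathfrak s_0$. Invariance of $\kappa$ gives
\[
\sum_iZ^i\otimes A_{u_i}=\sum_a[B_a,A]\otimes B^a,\qquad \sum_i[u_i,Z^i]=\tfrac12e .
\]
As $\g_1$ is abelian, it follows that $\sum_a[B^a,[B_a,A]]=\sum_i[[A,u_i],Z^i]=[A,\frac12e]=\frac12A$. Put $S=S^d\g_1^*\cong S^dV'$ and $E=V^{\otimes N}$. Denote the action of $\sum_aB^aB_a$ on $S$, $E$ and $S\otimes E$ by $C_S$, $C_E$ and $C_{S\otimes E}$. By these identities and \eqref{eq:trace}, the three terms of $\Box$ are
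\[
-\tfrac12C_S\otimes\id+\tfrac d4,\qquad -\sum_aB_a\otimes B^a,\qquad -\tfrac d2 .
\]
Consequently,
\[
-2\Box=C_{S\otimes E}-\id\otimes\, C_E+\tfrac d2 .
\]

Choose a Cartan subalgebra of $\mathfrak s$ containing $e$, and positive roots which include the weights of $V'$. Let $\rho$ and $\rho_0$ be the half sums of positive roots of $\mathfrak s$ and $\mathfrak s_0$. Then $2\rho-2\rho_0=\frac12\kappa(e,\cdot\,)$. Consider an irreducible $\mathfrak s_0$-submodule $E_\lambda\subseteq E$ of highest weight $\lambda$, and an irreducible summand of $S\otimes E_\lambda$. The latter has highest weight $\lambda+\nu$ for a weight $\nu$ of $S$. So $\nu$ is a sum of $d$ positive roots and $(\nu,2\rho-2\rho_0)=d/2$. On this summand $-2\Box$ is the scalar
\begin{equation}\label{eq:eigenvalue}
(\lambda+\nu,\lambda+\nu+2\rho_0)-(\lambda,\lambda+2\rho_0)+\tfrac d2=(\nu,\nu)+2(\lambda+\rho,\nu).
\end{equation}
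As an $\mathfrak s_0$-module, $E$ is a sum of modules $(V')^{\otimes j}\subseteq\mathfrak s^{\otimes j}$, and these are annihilated by $V'$. Thus $\lambda$ is the highest weight of a finite-dimensional $\mathfrak s$-module and is dominant for $\mathfrak s$. Hence \eqref{eq:eigenvalue} is positive.
\end{proof}

\subsection{Quadratic Tensors}\label{sec:quadratic}

From now on $Q=V^*\otimes S^2U^*\otimes U$, and we write its elements as $q_u(A,A')$. Scalar matrices act trivially on $Q$. Put $W=(V^*\otimes Q)\oplus(V^*\otimes\End U)$ and define a covariant $\ell\colon Q\to\Hom(U,W)$ by
\begin{equation}\label{eq:ell}
\ell(q)A=\Big(u\mapsto A_u\cdot q,\quad (u,A')\mapsto A_u\cdot A'+2q_u(A,A')\Big).
\end{equation}

\begin{lemma}\label{lem:quadratic}
If $Kq$ is closed, then Proposition~\ref{prop:casimir} applies to $H=K_q$ and $\g=V\oplus\operatorname{Lie}(K_q)\oplus\ker\ell(q)$. For $A\in\g_1=\ker\ell(q)$ we have $q_u(A,A)=-\frac12A_u\cdot A\in\g_1$.
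\end{lemma}
\begin{proof}
The space $\g_1$ is $K_q$-stable, and the first component of \eqref{eq:ell} gives $[\g_1,V]\subseteq\g_0$. For $A,A'\in\g_1$, the second component and the symmetry of $q_u$ give $[[A,A'],u]=A_u\cdot A'-A'_u\cdot A=0$. Hence $[A,A']=0$, and $\g$ is a Lie algebra. The last claim follows by setting $A'=A$ in \eqref{eq:ell}.
\end{proof}

\subsection{Projections onto Vector Fields}\label{sec:projections}

Brackets are now ordinary commutators. We consider linear maps $p$ from differential operators $D=\sum_{|\alpha|\le3}D^\alpha\partial_\alpha$ on $V$ to vector fields. Let $\mathcal P_j$ be the finite-dimensional space spanned by the maps
\[
D\mapsto x^\gamma(\partial_\beta D^\alpha)\,u,\qquad u\in V,\quad |\beta|\le|\alpha|-1,\quad |\gamma|+|\alpha|-1-|\beta|=j .
\]
Note that $j\ge0$ and that the elements of $\mathcal P_0$ have constant coefficients. Put $(\Lie_Xp)(D)=[X,p(D)]-p([X,D])$. The operator $[X,\cdot\,]$ applies $X$ to the coefficients and adds terms which neither differentiate them nor raise the order. Hence $\Lie_X\mathcal P_j\subseteq\mathcal P_{i+j}$ if $X$ has degree $i$. Let $Q'\subseteq\mathcal P_0$ be the affine subspace of maps fixing all vector fields.

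\begin{proposition}[No cubic symmetries]\label{prop:cubic}
There is a real covariant $\psi\colon Q'\to\Hom(\mathcal P_2,S^3V^*\otimes V)$ with $\psi(p_0)(\Lie_Xp_0)=X$ for all $p_0\in Q'$ and $X\in S^3V^*\otimes V$.
\end{proposition}
\begin{proof}
Let $p_0$ have closed orbit, and let $\g$ be the graded Lie algebra of polynomial vector fields $X$ with $\Lie_Xp_0=0$. By Lemma~\ref{lem:cov}(iv) we need $\g_2=0$. By Proposition~\ref{prop:casimir}(i) with $H=K_{p_0}$, it suffices to show $\dim\g<\infty$.

Assume the contrary. We use the classical rank one argument, cf.\ \cite{GQS}. As $\g$ is closed under differentiation, its annihilator $\g^\perp\subseteq SV\otimes V^*$ is a graded $SV$-submodule. The quotient is finitely generated and infinite-dimensional, so its support contains some $0\ne\xi\in V^*$. Thus there is $0\ne u\in V$ such that $f\otimes\eta\mapsto f(\xi)\eta(u)$ vanishes on $\g^\perp$. Taking homogeneous parts gives $\xi^ku\in\g$ for all $k$.

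After rescaling $u$, we can choose linear coordinates with $\xi=x$ and either $u=\partial_x$ or $u=\partial_y$. The Leibniz rule gives
\begin{align*}
5[\partial_x^3,x^3\partial_x]-9[x\partial_x^3,x^2\partial_x]-9[\partial_x^2,x^2\partial_x]&=12\,\partial_x,\\
4[\partial_x^3,x^3\partial_y]-6[x\partial_x^3,x^2\partial_y]-9[\partial_x^2,x^2\partial_y]&=6\,\partial_y .
\end{align*}
If $X\in\g$ vanishes to second order at $0$, then $p_0([D,X])=[p_0(D),X]$ vanishes at $0$. So $p_0(u)$ vanishes at $0$, which contradicts $p_0(u)=u$.
\end{proof}

\part{Hochschild Cohomology without an Invariant Connection}\label{part:geometry}

Let $M$ be a manifold of dimension $n\ge1$. In charts, $V$, $U$, $Q$ and $W$ now denote the real forms of the above spaces. Connections on $TM$ are always torsion-free. A construction is \emph{natural} if it commutes with diffeomorphisms and with restriction to open sets. The letter $G$ stands for a group acting by diffeomorphisms or for a Lie algebra acting by vector fields. In both cases a natural construction turns invariant data into invariant results. For Lie algebras one sees this with local flows.

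\section{Riccati Connections and their Symbol Calculus}\label{sec:symbol}

\subsection{Riccati Connections}

Connections are the sections of an affine bundle $\Con\to M$ modelled on $S^2T^*M\otimes TM$. In a chart, the Christoffel symbols $\Gamma\in U$ are fibre coordinates.

\begin{definition}[Riccati connection]
A \emph{Riccati connection} is an operator $\sP$ from connections to sections of $T^*M\otimes S^2T^*M\otimes TM$ which in every chart has the form
\begin{equation}\label{eq:riccati}
\sP_u(\nabla)=\partial_u\Gamma-q_u(\Gamma,\Gamma)-b_u(\Gamma)-c_u ,
\end{equation}
where $q$, $b$ and $c$ are smooth functions with values in $Q$, $V^*\otimes\End U$ and $V^*\otimes U$.
\end{definition}

In other words, $\sP$ is an Ehresmann connection on $\Con$ of degree at most two along the fibres. Under a change of chart, $\Gamma$ transforms as a tensor up to an additive term, and $\partial\Gamma$ does so up to terms affine in $\Gamma$. Hence the condition is independent of the chart, and $q$ is a tensor field.

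\begin{example}\label{ex:riccati}\
\begin{enumerate}
\item A connection $\nabla^0$ gives $\sP(\nabla)=\nabla^0(\nabla-\nabla^0)$.
\item Consider a projective structure with $n\ge2$, or the Weyl connections of a conformal structure $[g]$ of any signature with $n\ge3$. In both cases we have a class of connections $\nabla^0+j(\alpha)$, parametrized by one-forms $\alpha$. Here $j(\alpha)(v,w)$ equals $\alpha(v)w+\alpha(w)v$ or $\alpha(v)w+\alpha(w)v-g(v,w)\alpha^\sharp$, respectively. With the appropriate sign convention, their Schouten tensors satisfy
\[
\mathsf K(\nabla^0+j(\alpha))=\mathsf K(\nabla^0)-\nabla^0\alpha+(\text{terms quadratic in }\alpha),
\]
see \cite[Sect.~5.1]{CSl}. Since $\tr\circ j$ is a non-zero multiple of the identity, each connection $\nabla$ determines a unique $\nabla'$ in the class with $\tr(\nabla-\nabla')=0$. It depends on $\nabla$ pointwise and affinely. In
\[
\sP_u(\nabla)=\nabla_u(\nabla-\nabla')-j\big(\mathsf K(\nabla')(u,\cdot\,)\big)
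\]
the derivatives of $\alpha$ cancel, so this is a Riccati connection.
\item A projective atlas on a curve gives $\sP=\Gamma'-\frac12\Gamma^2$ in its charts, since the transition maps have vanishing Schwarzian derivative.
\end{enumerate}
\end{example}

Fix a Riccati connection $\sP$. For a tensor representation $E$, let $\Pol_d(E)$ be the space of smooth bundle maps from $\Con$ to the tensor bundle of type $E$ which are polynomial of degree at most $d$ on the fibres. Thus $\Pol_0(E)$ consists of the tensor fields of type $E$, and $\Pol_d(E)/\Pol_{d-1}(E)$ consists of those of type $S^dU^*\otimes E$.

For $a\in\Con_m$, choose a connection $\nabla$ with value $a$ at $m$ and $\sP(\nabla)(m)=0$. This fixes the first jet of $\nabla$ at $m$. For $F\in\Pol_d(E)$ put $(\bD F)(a)=\big(\nabla(F\circ\nabla)\big)(m)$. In a chart, with $\mathrm d$ the fibre derivative,
\begin{equation}\label{eq:D}
\bD_uF=\partial_uF+\mathrm dF\big(q_u(\Gamma,\Gamma)+b_u(\Gamma)+c_u\big)+\Gamma_u\cdot F .
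\end{equation}
So $\bD\colon\Pol_d(E)\to\Pol_{d+1}(V^*\otimes E)$ is natural and satisfies the Leibniz rule.

We also need the natural element $\tau\in\Pol_1(W)$ given by
\[
\tau(a)=\Big(\nabla q,\quad A'\mapsto\nabla A'-\tfrac{\mathrm d}{\mathrm dt}\big|_{0}\sP(\nabla+tA')\Big)(m).
\]
In a chart its components are $\partial_uq+\Gamma_u\cdot q$ and $\Gamma_u\cdot A'+2q_u(\Gamma,A')+b_u(A')$. Hence $\tau$ is well defined, and its linear part is $\ell(q)$ from \eqref{eq:ell}.

\subsection{Tame Operators}

The complex $\HC^\bullet(M)$ consists of the multidifferential operators on $C^\infty(M)$ of finite order, with the Hochschild differential $\delta$. In a chart, a cochain is $D=\sum D^{\alpha_1\dots\alpha_k}\partial_{\alpha_1}\cup\dots\cup\partial_{\alpha_k}$. We give the coefficient $D^{\alpha_1\dots\alpha_k}$ the \emph{weight} $\sum_i|\alpha_i|$. The components of a tensor with $r$ upper and $s$ lower indices have weight $r-s$. If $E$ is of this type, the coefficients of degree $j$ in $\Gamma$ of an element of $\Pol_d(E)$ have weight $j+r-s$.

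\begin{definition}[Tame operator]
A local linear operator between such spaces is \emph{tame} if, in every chart, each output coefficient of weight $w$ is a sum of differential operators of order at most $w'-w$ applied to input coefficients of weights $w'\ge w$. An HKR retract is tame if $p$ and $h$ are.
\end{definition}

Compositions of tame operators are tame. A change of chart expresses each coefficient linearly through coefficients of at least the same weight, so the definition can be checked in any atlas. By \eqref{eq:D}, the operator $\bD$ is tame. Suppose that a tame map between symbols and cochains reads in charts as the identity plus terms lowering the weight. Then the geometric series shows that it has a tame inverse.

\subsection{Removing the Connection}

The next statement is the main step.

\begin{proposition}[Averaging over connections]\label{prop:average}
For all $N,d\ge0$ there is a tame operator
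\[
I_{N,d}\colon\Pol_d(V^{\otimes N})\longrightarrow\Pol_0(V^{\otimes N}),
\]
natural in $(M,\sP)$, which is the identity on $\Pol_0(V^{\otimes N})$ and commutes with permutations of the $N$ factors.
\end{proposition}
\begin{proof}
Write $\Pol_j=\Pol_j(V^{\otimes N})$. For $d\ge1$ we construct a natural tame operator $T_d\colon\Pol_d\to\Pol_{d-1}$ which fixes $\Pol_0$ and commutes with permutations. Then $I_{N,d}=T_1\cdots T_d$ will do. We may use complex coefficients and take the real part at the end. Polynomials on $\Con$ are extended to the complexified fibres.

Let $q_0$ be a complex point of $Q$ with closed orbit. Take $\g$ from Lemma~\ref{lem:quadratic} and $J$ from Proposition~\ref{prop:casimir}. Since $K_{q_0}$ is reductive, there is a $K_{q_0}$-equivariant map $\psi\colon W\to U$ such that $\pi_0=\id-\psi\ell(q_0)$ is a projection onto $\g_1$. By Lemma~\ref{lem:cov}(ii) we extend $J$ and $\psi$ to covariants. Evaluating them on the tensor field $q$ of $\sP$ gives global tensor fields $J(q)=\sum_iu_i\otimes Z^i$ and $\psi(q)$. Define
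\[
\pi(a)=a-\psi(q)\tau(a),\qquad
\Delta F=\tr\bD\Big(\sum_iu_i\otimes\mathrm dF(Z^i)\Big),\qquad
Y=\id-\pi^*+\pi^*\Delta .
\]
Here the trace pairs the index created by $\bD$ with the factor $u_i$. The map $\pi$ is affine on the fibres. Hence $Y$ is natural and tame, commutes with permutations, preserves each $\Pol_j$, and vanishes on $\Pol_0$.

By \eqref{eq:D}, derivatives along $M$ contribute to $\Delta F$ only in degrees less than $d$ when $F\in\Pol_d$. The same holds for $b$ and $c$. Therefore $Y$ acts on $\Pol_d/\Pol_{d-1}$ by the bundle endomorphism $y(q)$, where
\[
y\colon Q\longrightarrow\End(S^dU^*\otimes V^{\otimes N})
\]
is a covariant independent of $M$ and $\sP$. On $\g_1$ we have $(q_0)_u(A,A)=-\frac12A_u\cdot A$. Inserting this into \eqref{eq:D}, and noting that the action of $A_u$ on $u_i$ contributes $\tr A_{u_i}$, we find
\[
y(q_0)F=F-F\circ\pi_0+\Box(F|_{\g_1})\circ\pi_0 .
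\]
Suppose that $y(q_0)F=0$. Restriction to $\g_1$ and Proposition~\ref{prop:casimir}(iii) give $F|_{\g_1}=0$. The formula then gives $F=0$. Thus the invariant polynomial $\det y$ does not vanish at $q_0$.

By Lemma~\ref{lem:cov}(iii) there are finitely many such constructions $(Y_\alpha,y_\alpha)$ and invariant polynomials $f_\alpha$ with $\sum_\alpha f_\alpha\det y_\alpha=1$. Write $\det(y_\alpha-t)=\sum_jc_{\alpha j}t^j$ and set
\[
T_d=\sum_{\alpha,j}f_\alpha(q)\,c_{\alpha j}(q)\,Y_\alpha^j .
\]
By the Cayley--Hamilton theorem, $T_d$ induces zero on $\Pol_d/\Pol_{d-1}$. On $\Pol_0$ only the terms with $j=0$ survive, and they add up to the identity. All choices depend only on $n$, $N$ and $d$, so $T_d$ is natural.
\end{proof}

\subsection{The Global Symbol Calculus}

Let $\Cca^k(M)$ be the space of sections of $(S^\bullet TM)^{\otimes k}$ of bounded weight. Regard the fibre at $m$ as the space of $k$-differential operators on $T_mM$ with constant coefficients. Their Hochschild differential defines the tensorial differential $\dca$, which is built from the shuffle coproduct and preserves the weight. Let $\iota\colon\X^\bullet(M)\to\Cca^\bullet(M)$ be the antisymmetrization, normalized as in $\hkr$.

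\begin{theorem}[Symbol calculus]\label{thm:symbol}
A Riccati connection naturally determines an isomorphism of complexes
\[
\Op^{\sP}\colon\big(\Cca^\bullet(M),\dca\big)\longrightarrow\big(\HC^\bullet(M),\delta\big)
\]
which induces the identity on principal symbols. Both $\Op^{\sP}$ and its inverse are tame, and $\Op^{\sP}\circ\,\iota=\hkr$.
\end{theorem}
\begin{proof}
View symmetric covariant tensors as polynomials in $v\in T_mM$ and put $(\bD_sF)(v)=(\bD_vF)(v)$. This is a derivation. Hence, for $a\in\Con_m$,
\[
t_af=\sum_{j\ge0}\frac1{j!}(\bD_s^jf)(a)
\]
defines a unital algebra morphism from $C^\infty(M)$ to formal power series on $T_mM$, with constant term $f(m)$. By \eqref{eq:D} and induction, $\bD_s^jf$ is in a chart the $j$-th derivative of $f$ plus derivatives of orders $i<j$, whose coefficients have degree at most $j-i$ in $\Gamma$. This triangular system has an inverse of the same form.

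So for each cochain $D$ there is a unique constant coefficient operator $\sigma(D)(a)$ on $T_mM$ with
\[
D(f_1,\dots,f_k)(m)=\sigma(D)(a)\,(t_af_1,\dots,t_af_k)(0).
\]
The map $\sigma$ is natural and tame. Since $t_a$ is multiplicative, $\sigma\delta=\dca\sigma$. If $D$ has total order at most $N$, the component $\sigma^{(j)}(D)$ with $j$ tensor indices has degree at most $N-j$ in $a$, and $\sigma^{(N)}(D)$ is the principal symbol.

For $j_1+\dots+j_k=j$, identify $S^{j_1}V\otimes\dots\otimes S^{j_k}V$ with the invariants of a Young subgroup in $V^{\otimes j}$. The components of $\dca$ then become multiples of inclusions. Thus $I_{j,d}$ acts on symbols and commutes with $\dca$. On the subcomplex of cochains of total order at most $N$ we obtain a natural tame chain map
\[
\sigma_N=\sum_{j=0}^NI_{j,N-j}\circ\sigma^{(j)}
\]
to the symbols of weight at most $N$. Since the $I_{j,d}$ fix tensor fields, $\sigma_N$ is in charts the identity plus terms lowering the weight. So it has a tame inverse.

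Define $\Op^{\sP}$ on symbols of weight exactly $N$ to be $\sigma_N^{-1}$. As $\Cca^\bullet(M)$ is the direct sum of its subcomplexes of fixed weight, this is a chain map, and no compatibility between different $N$ is needed. It is tame and induces the identity on principal symbols, so it has a tame inverse. Finally, $\sigma(\hkr X)=\iota X$ is independent of $a$ for $X\in\X^k(M)$. Hence $\sigma_k(\hkr X)=\iota X$.
\end{proof}

\section{The HKR Theorem and its Converse}\label{sec:HKR}

\subsection{The Deformation Retract}

We use the van Est deformation retract of \cite[Sect.~3.3 and 3.4]{DESW}. It provides $C^\infty(M)$-linear maps $\VE\colon\Cca^\bullet(M)\to\X^\bullet(M)$ and $\Theta\colon\Cca^\bullet(M)\to\Cca^{\bullet-1}(M)$ with
\[
\VE\circ\,\dca=0,\qquad\VE\circ\,\iota=\id,\qquad\dca\Theta+\Theta\dca=\id-\iota\circ\VE .
\]
They are functorial in the module $\X^1(M)$ and its ring of scalars. In particular they are natural and commute with rescalings of $TM$. So they preserve the weight and are tame.

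\begin{theorem}[HKR Theorem for Riccati connections]\label{thm:HKR}
Every Riccati connection on $M$ naturally determines a tame HKR retract $(p,h)$ which also satisfies $h^2=0$, $ph=0$ and $h\circ\hkr=0$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:symbol}, the maps $p=\VE\circ(\Op^{\sP})^{-1}$ and $h_0=\Op^{\sP}\circ\,\Theta\circ(\Op^{\sP})^{-1}$ satisfy \eqref{eq:retract}. The side conditions follow from the usual modification $h=h_1\delta h_1$, where $h_1=(\id-\hkr p)h_0(\id-\hkr p)$. All these maps are natural and tame.
\end{proof}

\begin{corollary}[Invariant HKR]\label{cor:invariant}
If $G$ preserves a Riccati connection, then $p$ and $h$ are equivariant, and
\[
\hkr\colon\X^\bullet(M)^G\longrightarrow H^\bullet\big(\HC(M)^G\big)
\]
is an isomorphism of graded algebras. This applies to all actions preserving a projective structure, and for $n\ge3$ to all conformal actions.
\end{corollary}
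\begin{proof}
By naturality, the retract restricts to invariant cochains. In particular, invariant coboundaries have invariant primitives, so multiplicativity follows from the ordinary HKR theorem. The last claim follows from Example~\ref{ex:riccati}.
\end{proof}

\begin{remark}
The Lie algebras of $\mathrm{PGL}_{n+1}(\mathbb R)$ on $\mathbb{RP}^n$ and of the M\"obius group on $S^n$ contain non-zero fields vanishing to second order. So these groups preserve no connection. Unlike in \cite{DESW}, our maps are in general not $C^\infty(M)$-linear. This is unavoidable: if $p$ is equivariant and $C^\infty(M)$-linear, then $\nabla_XY=p(X\circ Y)$ is an invariant torsion-free connection.
\end{remark}

\subsection{The Converse}

A \emph{quantization} is a linear isomorphism from symmetric contravariant tensor fields to differential operators which induces the identity on principal symbols. We write $\Diff^k(M)$ for the operators of order at most $k$.

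\begin{theorem}[Criterion for equivariant retracts]\label{thm:criterion}
For every action of a group or Lie algebra $G$ on $M$, the following are equivalent.
\begin{enumerate}
\item $G$ preserves a Riccati connection.
\item There is an equivariant tame HKR retract.
\item There is an equivariant tame quantization.
\item There is an equivariant tame projection $p\colon\Diff^3(M)\to\X^1(M)$.
\end{enumerate}
Moreover, every tame projection $\Diff^3(M)\to\X^1(M)$ naturally determines a Riccati connection.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:symbol} and~\ref{thm:HKR} show that (i) implies (ii) and (iii). Each of these implies (iv): restrict $p$, or take the weight one component of the inverse of the quantization. It remains to prove the last sentence.

Let $p$ be a tame projection. In a chart centred at $m$, Taylor expansion of its coefficients gives $p=p_0+p_1+p_2+\cdots$ with $p_j\in\mathcal P_j$ and $p_0\in Q'$, in the notation of Section~\ref{sec:projections}. This is where tameness is used. For a connection $\nabla$, the geodesic equation gives
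\[
\exp^\nabla_m(v)=v-\tfrac12\Gamma(v,v)-\tfrac16(\partial_v\Gamma)(v,v)+\tfrac13\Gamma(v,\Gamma(v,v))+O(|v|^4).
\]
This Taylor series is the time one flow of a formal vector field $X_1+X_2+\cdots$, with $X_j$ of degree $j$. We have $X_1=-\frac12\Gamma(v,v)$, and $X_2$ equals $-\frac16(\partial_v\Gamma)(v,v)$ plus terms quadratic in $\Gamma$.

The pull-back $\tilde p=(\exp_m^\nabla)^*p$ is defined near $0\in T_mM$ without reference to a chart. Its expansion begins with $\tilde p_0=p_0$, and
\[
\tilde p_2=p_2+\Lie_{X_2}p_0+\Lie_{X_1}p_1+\tfrac12\Lie_{X_1}^2p_0 .
\]
With $\psi$ from Proposition~\ref{prop:cubic}, put $\mathsf S(\nabla)(m)=-6\,\psi(\tilde p_0)\tilde p_2\in S^3T_m^*M\otimes T_mM$. This is natural in $p$ and $\nabla$. In a chart,
\[
\mathsf S(\nabla)(v,v,v)=(\partial_v\Gamma)(v,v)+(\text{a polynomial of degree at most two in }\Gamma),
\]
and the coefficients depend smoothly on $m$. The curvature of $\nabla$ is $R(u,v)w=(\partial_u\Gamma)(v,w)-(\partial_v\Gamma)(u,w)$ plus quadratic terms. Therefore
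\[
\sP_u(\nabla)(v,w)=\mathsf S(\nabla)(u,v,w)+\tfrac13\big(R(u,v)w+R(u,w)v\big)
\]
has the form \eqref{eq:riccati}.
\end{proof}

\subsection{Symmetries of a Retract}

Let $\mathcal A\to M$ be the affine bundle of connections on the line bundle $|\Lambda^nTM|$. The natural map $\tr\colon\Con\to\mathcal A$ is affine, and its linear part is the trace $U\to V^*$.

\begin{proposition}\label{prop:weyl}
A Riccati connection naturally determines an affine bundle map $\mathcal A\to\Con$. Moreover, $\dim\ker\ell(q)\le n$ at every point.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:quadratic} and Proposition~\ref{prop:casimir}(ii), the map $(\ell(q),\tr)\colon U\to W\oplus V^*$ is injective whenever $Kq$ is closed. Lemma~\ref{lem:cov}(iv) gives a real covariant left inverse $\psi$ on all of $Q$, which proves the second claim. For $\theta\in\mathcal A_m$, the affine map $a\mapsto\psi(q)(\tau(a),\tr a-\theta)$ has the identity as its linear part. So it has a unique zero, and this zero depends affinely on $\theta$.
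\end{proof}

\begin{corollary}[Optimal symmetry]\label{cor:bound}\
\begin{enumerate}
\item If $M$ is connected, the vector fields preserving a tame HKR retract form a Lie algebra of dimension at most $n(n+2)$. The bound is attained on $\mathbb{RP}^n$.
\item An action preserving a positive density admits an equivariant tame HKR retract if and only if it preserves a connection.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By Theorem~\ref{thm:criterion}, all these fields $X$ preserve one Riccati connection $\sP$. This means that $\frac{\mathrm d}{\mathrm dt}|_0\sP(\nabla+t\Lie_X\nabla)=\Lie_X(\sP(\nabla))$ for all local connections $\nabla$. For the flat connection of a chart we have $\Lie_X\nabla=\partial^2X$, so the equation expresses $\partial^3X$ linearly through the $2$-jet of $X$. Integration along curves shows that $X$ is determined by its $2$-jet at one point $m$.

If the $1$-jet vanishes at $m$, the flow acts trivially on $T_mM$ and translates $\Con_m$ by multiples of $\partial^2X(m)$. It preserves $\tau$, so $\partial^2X(m)\in\ker\ell(q)$. Hence the dimension is at most $n+n^2+n$. Corollary~\ref{cor:invariant} gives equality for $\mathfrak{sl}_{n+1}(\mathbb R)$ on $\mathbb{RP}^n$.

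(ii) An invariant density gives an invariant section of $\mathcal A$. Apply Theorem~\ref{thm:criterion} and Proposition~\ref{prop:weyl}. The other implication is the theorem of \cite{DESW}, and also follows from Example~\ref{ex:riccati}(i).
\end{proof}

\section{Two Counterexamples}\label{sec:counter}

\subsection{Failure of the Invariant HKR Theorem}

Corollary~\ref{cor:invariant} does not extend to arbitrary actions. Our example rests on the classical fact that the Moyal product is not invariant under cubic Hamiltonians. See \cite{ACMP} for invariance questions about star products.

\begin{theorem}\label{thm:fail}
Let $G=\mathbb R$ act on $\mathbb R^2$ by $(x,y)\mapsto(x,y+tx^2)$. Then $H^3(\HC(\mathbb R^2)^G)\ne0$, although $\X^3(\mathbb R^2)=0$. In particular there is no equivariant HKR retract, tame or not.
\end{theorem}
\begin{proof}
Let $X=x^2\partial_y$ and $C=\partial_x^2\cup\partial_y^2-2\,\partial_x\partial_y\cup\partial_x\partial_y+\partial_y^2\cup\partial_x^2$. We have $[X,\partial_x^2]=-4x\partial_x\partial_y-2\partial_y$, $[X,\partial_x\partial_y]=-2x\partial_y^2$ and $[X,\partial_y^2]=0$. Hence
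\[
\Lie_XC=-2(\partial_y\cup\partial_y^2+\partial_y^2\cup\partial_y)=\tfrac23\,\delta(\partial_y^3),
\]
so $\delta C$ is an invariant cocycle. Suppose that $\delta C=\delta C'$ with $C'$ invariant. The ordinary HKR theorem gives $C-C'=\delta E+\hkr\Pi$ for a differential operator $E$ and a bivector field $\Pi$. Apply $\Lie_X$ and take symmetric parts. It follows that $[X,E]-\frac23\partial_y^3$ is a cocycle, that is, a vector field.

Expand at the origin, and grade by $\deg x=-\deg\partial_x=(1,0)$ and $\deg y=-\deg\partial_y=(0,1)$. Vector fields have no component of degree $(0,-3)$. So the component $E'$ of $E$ of degree $(-2,-2)$ satisfies $[X,E']=\frac23\partial_y^3$. In particular $E'\ne0$, and its principal symbol is
\[
\sum_{a+b=r}c_a\,x^ay^b\xi^{a+2}\eta^{b+2}\ne0
\]
for some $r\ge0$. As $r+4>3$, this symbol is annihilated by $x^2\partial_y-2x\eta\,\partial_\xi$. Take the least $a$ with $c_a\ne0$. In the image, the coefficient of $x^{a+1}$ is $-2(a+2)c_a\,y^b\xi^{a+1}\eta^{b+3}\ne0$, a contradiction.
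\end{proof}

\begin{remark}
This action preserves a density $\mu$. With $\sigma_2(D)$ the second order symbol, the map $D\mapsto D-D(1)-\dv_\mu(\sigma_2(D)\,\mathrm d\,\cdot\,)$ is an equivariant tame projection of $\Diff^2(\mathbb R^2)$ onto the vector fields. So the order three in Theorem~\ref{thm:criterion}(iv) cannot be lowered.
\end{remark}

\subsection{A Retract which is not Tame}

Let $B\subseteq G=\mathrm{SL}_3(\mathbb R)$ be the identity component of the upper triangular subgroup. Then $M=G/B$ covers the manifold of flags in $\mathbb R^3$.

\begin{theorem}\label{thm:flag}
There is a $G$-equivariant HKR retract on $M$ which is given by differential operators on the cochains of each bounded order. There is no $G$-invariant Riccati connection on $M$.
\end{theorem}
\begin{proof}
\emph{Existence of the retract.} We consider the homogeneous bundles of finite-dimensional $B$-modules with an integral weight decomposition, and countable increasing unions of such bundles. Sections are required to lie in a subbundle of finite rank. A \emph{morphism} is an equivariant operator which restricts, on each homogeneous subbundle of finite rank, to a differential operator with values in another one.

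Put $\Ind=\mathcal U(\g)\otimes_{\mathcal U(\mathfrak b)}\cdot\,$. For $E$ of finite rank, the morphisms from $E$ to $F$ correspond to $(\Ind(E^*)\otimes F)^{\mathfrak b}$, see \cite[Sect.~1.4]{CSl}. Call $F$ \emph{injective} if morphisms to $F$ extend from homogeneous subbundles. By induction over a union, it suffices to test this on bundles of finite rank. Thus $F$ is injective if $A\mapsto(A\otimes F)^{\mathfrak b}$ is exact on the category $\mathcal O$, and this can be checked after complexification. We use that the Verma module of integral highest weight $\mu$ is projective in $\mathcal O$ if $\mu+\rho$ is dominant \cite[Prop.~3.8]{Hum}.

For $F=\Lambda^k(\g/\mathfrak b)$ the functor is $\Hom_\g(\Ind F^*,\cdot\,)$. In terms of the simple roots, the weights of $F^*$ are among
\[
0,\quad\alpha,\quad\beta,\quad\alpha+\beta,\quad2\alpha+\beta,\quad\alpha+2\beta,\quad2\alpha+2\beta .
\]
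Each becomes dominant after adding $\rho=\alpha+\beta$. So $\Ind F^*$ is filtered by projective modules, and $\Lambda^kTM$ is injective. The fibre of $\HC^k$ is the $\g$-module $F=(\Ind\mathbb R)^{\otimes k}$, and the functor is $A\mapsto\Hom_\g(\Ind\mathbb R,A\otimes F)$. It is exact, because $\Ind\mathbb R$ is projective and finitely generated, and $A\otimes F$ is a union of modules in $\mathcal O$. So $\HC^k$ is injective too.

Let $\mathcal Z^k$ and $\mathcal B^k$ be the bundles of cocycles and coboundaries of the tensorial map $\delta$. The pointwise HKR theorem gives $\mathcal Z^k=\mathcal B^k\oplus\Lambda^kTM$. Assume that $\mathcal B^k$ is injective, as is the case for $\mathcal B^0=0$. Then $\mathcal Z^k$ is injective, so its identity extends to a morphism $r\colon\HC^k\to\mathcal Z^k$. Now $\id-r=s\delta$ for a morphism $s\colon\mathcal B^{k+1}\to\HC^k$ with $\delta s=\id$. Hence $\mathcal B^{k+1}$ is a retract of $\HC^k$ and is injective. By induction we get $r$ and $s$ in all degrees. The maps $p=\mathrm{pr}_{\Lambda}\,r$ and $h=s\,\mathrm{pr}_{\mathcal B}\,r$ satisfy \eqref{eq:retract}.

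\emph{Absence of a Riccati connection.} Describe a flag near the base point by a point $(x,z)$ of the plane and a slope $y$. The isotropy algebra at the origin contains $x\partial_x-y\partial_y$, $y\partial_y+z\partial_z$ and
\[
X_1=x^2\partial_x+xz\partial_z+(z-xy)\partial_y,\quad
X_2=z\partial_x-y^2\partial_y,\quad
X_3=xz\partial_x+z^2\partial_z+y(z-xy)\partial_y .
\]
Identify $\Con_0$ with the quadratic vector fields $A$, and $\mathcal A_0$ with the linear functions $\theta$. A field $X$ vanishing at $0$, with linear part $X'$ and quadratic part $X''$, acts infinitesimally by $A\mapsto[X',A]+X''$ and $\theta\mapsto X'\theta+\dv X''$.

By Proposition~\ref{prop:weyl}, an invariant Riccati connection would give an equivariant affine map $\theta\mapsto A_0+j(\theta)$. This means that
\[
j(\dv X'')=[X',A_0]+X'',\qquad j(X'\theta)=[X',j(\theta)] .
\]
The two diagonal fields force $A_0=t\,xy\partial_z$ for some $t\in\mathbb R$. The first equation for $X_1$ and $X_3$ gives
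\[
2j(x)=x^2\partial_x+(1+t)(xz\partial_z-xy\partial_y),\qquad
4j(z)=z(x\partial_x+y\partial_y+z\partial_z).
\]
The second equation for $X_2$ gives $j(z)=[z\partial_x,j(x)]$. On the right, the coefficients of $z^2\partial_z$ and $yz\partial_y$ add up to zero. On the left, both equal $\frac14$. This is a contradiction.
\end{proof}

\end{document}
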